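\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{main}{Theorem}

\begin{document}
\title{Optimal rates in the quenched central limit theorem\\ for products of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(g_k)$ be i.i.d.\ matrices in $GL(d,\ZZ)$, and assume that the group generated by their law has no virtually abelian action on a factor torus. For almost every sequence $(g_k)$ and a centered $f\in L^3(\TT^d)$ with non-zero asymptotic variance, we prove that the sums $\sum_{k=1}^n f(g_k\cdots g_1x)$, divided by their $L^2$ norm, satisfy the Berry--Esseen bound $O(n^{-1/2})$. With the normalization $\sigma\sqrt n$, the error obeys a law of the iterated logarithm, whose constant we compute. Edgeworth expansions are also obtained. No regularity of $f$, no invariant cone and no moment of the matrices is required. The proofs apply to every group action whose two-point motion has a spectral gap.
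\end{abstract}

\section*{Introduction}

Let $d\ge2$ and let $\mu$ be a probability measure on $GL(d,\ZZ)$, with support $\cA$ generating a group $\Gamma$. Let $g_1,g_2,\dots$ be independent matrices of law $\mu$, defined on $(\Omega,\PP)$. They act on $\TT^d$ and preserve the Lebesgue measure $\lambda$. For a real centered function $f\in L^2(\lambda)$, put
$$S_n(\omega,x)=\sum_{k=1}^n f(g_k\cdots g_1x),\qquad V_n(\omega)=\int S_n(\omega,x)^2\,d\lambda(x).$$
The quenched problem is to describe the law of $S_n(\omega,\cdot)$ under $\lambda$ for a fixed typical $\omega$. If $V_n/n\to\sigma^2>0$, its distance to the normal distribution function $\Phi$ can be measured in two ways:
$$\Delta_n=\sup_y\big|\lambda\{S_n\le y\sqrt{V_n}\}-\Phi(y)\big|,\qquad
\Delta_n^\circ=\sup_y\big|\lambda\{S_n\le y\sigma\sqrt n\}-\Phi(y)\big|.$$

Ayyer, Liverani and Stenlund \cite{ALS} proved the quenched central limit theorem (CLT) for positive $2\times2$ matrices and smooth $f$. Conze, Le Borgne and Roger \cite{CLR} treated a finite, proximal and totally irreducible set $\cA$, with $f$ H\"older or the centered indicator of a regular set, and obtained the rate $n^{-1/40}$. Conze and Le Borgne \cite{CL} then proved the quenched CLT for $f\in L^p$, $p>2$, for any action such that the diagonal action on pairs of points (the two-point motion) has a spectral gap. More recently, DeWitt and Dolgopyat \cite{DD} deduced the quenched CLT from averaged properties of the two-point motion. Ben Ovadia and Hafouta \cite{BH} obtained in this way a local limit theorem and polynomial rates, which they point out are far from optimal.

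The order $n^{-1/2}$ is known for regular observables when the transfer operators can be controlled along each trajectory. This is the case for expanding maps and for small perturbations of an Anosov map \cite{DrH,DoH}. To our knowledge it had not been reached for general products of toral automorphisms, even for trigonometric polynomials, nor from a gap for the two-point motion alone.

We work under the following condition, which comes from Bekka and Guivarc'h \cite{BG}.

\medskip\noindent
{\bf (NA)} {\it There is no non-trivial $\Gamma$-invariant factor torus of $\TT^d$ on which $\Gamma$ acts as a virtually abelian group.}

\medskip\noindent
It holds as soon as $\Gamma$ is strongly irreducible on $\RR^d$, hence under the hypotheses of \cite{CLR}.

\begin{main}
Assume {\rm(NA)}. Then $V_n/n$ converges almost surely to a constant $\sigma^2$, and the limit $\Sigma^2=\lim n^{-1}\EE(V_n-n\sigma^2)^2$ exists. If $\sigma>0$, the following holds for almost every $\omega$.
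\begin{enumerate}
\item If $f\in L^p$ with $2\le p<3$, then $\Delta_n$ and $\Delta_n^\circ$ are $o(n^{1-p/2})$.
\item If $f\in L^3$, then $\limsup_n\sqrt n\,\Delta_n\le C(f,\mu)<\infty$.
\item If $f\in L^3$, then
$$\limsup_n\sqrt{\frac n{\log\log n}}\;\Delta_n^\circ=\frac{\Sigma}{2\sigma^2\sqrt{\pi e}}.$$
When $\Sigma=0$, one has $\Delta_n^\circ=O(n^{-1/2})$.
\item If $f\in L^3$ is aperiodic, then, uniformly in $y$,
$$\lambda\{S_n\le y\sqrt{V_n}\}=\Phi(y)+\frac{m_3}{6\sigma^3\sqrt n}(1-y^2)\Phi'(y)+o(n^{-1/2}),$$
where $m_3$ is the constant defined in \eqref{const}.
\end{enumerate}
If {\rm(NA)} fails, there is a continuous centered $f$ such that, with positive probability, the laws of $S_n(\omega,\cdot)/\sqrt n$ are not tight.
\end{main}

Aperiodicity is defined in Subsection \ref{large}. Suppose for instance that, for some $g,g'\in\cA$, no eigenvalue of $g'g^{-1}$ is a root of unity. Then $\sigma>0$ for every $f\ne0$, and $f$ is aperiodic unless it takes its values in an arithmetic progression. In general the assumption $\sigma>0$ cannot be omitted, even under the hypotheses of \cite{CLR} (Subsection \ref{examples}).

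The moment conditions and the rates in 1, 2 and 4 are those of the classical theory of independent summands. The rate in 2 cannot be improved. Assertion 3 shows that this rate is false in general for $\Delta_n^\circ$, because of the fluctuations of $V_n$. Their influence on upper bounds was studied by Hella and Stenlund \cite{HS}. For bounded $f$, under a condition of Cram\'er type, we also prove expansions of every order (Theorem \ref{allorders}).

As in \cite{ALS,CL,DD,BH}, the randomness is controlled through the two-point motion. The new step is an expansion of the quenched characteristic function itself:
$$\int e^{itS_n}d\lambda\ \approx\ \gamma_t^n\Big(1-\frac{t^2}2(V_n-n\sigma^2)\Big),$$
where $\gamma_t$ is the leading eigenvalue of the averaged Fourier operator. The remainder is a martingale in $\omega$ plus a boundary term, and it is small enough to be controlled almost surely.

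Section \ref{prelim} contains a decorrelation lemma and the properties of $\gamma_t$, which are proved in the appendix. Section \ref{indep} establishes the limit theorems for a general action. In Section \ref{matrices} we return to the torus, prove the theorem above and give examples.

\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{The gap condition}

\noindent{\bf Notations.} In Sections \ref{prelim} and \ref{indep}, $\Gamma$ is any countable group acting on a probability space $(X,\lambda)$ and preserving $\lambda$. The notations of the introduction are kept, and $X_k=g_k\cdots g_1x$. We write $\|\cdot\|_p$ for the $L^p$ norms on $X$ or $X^2$, and $\|\cdot\|_\PP$ for the norm of $L^2(\PP)$. The subscript in $L^p_0$ means zero integral. We put $\Pi v=\int v$ and $Q=I-\Pi$. The positive constants $C,c$ depend only on the action, $\mu$ and $f$, and may change from line to line. The number $t_0>0$ will be decreased finitely many times.

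Let $Pv=\sum_g\mu(g)\,v\circ g$, and let $P_2$ be the same operator for the diagonal action on $X^2$. Throughout these two sections we assume:

\medskip\noindent
{\bf (SG)} {\it There are $C_0$ and $\rho<1$ such that $\|P_2^nH\|_2\le C_0\rho^n\|H\|_2$ for all $n\ge0$ and $H\in L^2_0(X^2)$.}

\medskip
In particular $P^nQ$ decays exponentially on $L^2(X)$. Its norm is at most $2$ on $L^1$ and $L^\infty$. By interpolation, $P^nQ$ and its adjoint decay exponentially on $L^p$ for $1<p<\infty$. So, if $f\in L^p_0$ with $2\le p\le3$, the functions
$$w=\sum_{k\ge1}P^kf,\qquad w^*=\sum_{k\ge1}P^{*k}f$$
belong to $L^p_0$. They satisfy $P(f+w)=w$, $P^*(f+w^*)=w^*$ and $\int fw=\int fw^*$. We define (the second quantity when $p=3$)
\begin{equation}\label{const}
\sigma^2=\int(f^2+2fw),\qquad m_3=\int\big(f^3+3f^2(w+w^*)+6fww^*\big).
\end{equation}

Let $F(x,y)=f(x)-f(y)$ and $\cP_tH=P_2(e^{itF}H)$. For real $t$ this is a contraction of $L^1$ and of $L^2$. For real $s,t$ we have
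\begin{equation}\label{DF}
\|\cP_t^{m+n}H\|_2\le\|\cP_s^nH\|_2+\big(C_0\rho^m+n|t-s|\,\|F\|_2\big)\|H\|_2 .
\end{equation}
Indeed, let $H'=\cP_t^nH$. Since $|\cP_t^mH'|\le P_2^m|H'|$, we have $\|\cP_t^mH'\|_2\le\|H'\|_1+C_0\rho^m\|H\|_2$. Moreover $\cP_t-\cP_s$ has norm at most $|t-s|\,\|F\|_2$ from $L^2$ to $L^1$. A telescoping sum then gives $\|H'-\cP_s^nH\|_1\le n|t-s|\,\|F\|_2\|H\|_2$. This use of $L^1$ as a weak norm follows Herv\'e and P\`ene \cite{HP}.

\subsection{A decorrelation lemma}

Let $E_t$ be the multiplication by $e^{itf}$, and put
$$U_kv=v\circ g_k,\qquad K_k=U_kQE_t,\qquad K_j^k=K_j\cdots K_k,\qquad U_j^k=U_j\cdots U_k.$$
Empty products are the identity. The $K_k$ are independent contractions of $L^2$, with range in $L^2_0$. For $t=0$ we have $K_k=U_k$ on $L^2_0$.

\begin{lem}\label{decor}
There are $t_0>0$ and $\theta\in\,]0,1[$ such that, for $|t|\le t_0$, $j\le k$, $u\in L^2$ and $v\in L^2_0$,
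$$\Big\|\int u\,K_{j+1}^kv\,d\lambda\Big\|_\PP\le C\theta^{k-j}\|u\|_2\|v\|_2 .$$
\end{lem}

\begin{proof}
The projection $Q\otimes Q$ onto $\cH=L^2_0\otimes L^2_0$ commutes with $P_2$. Put $\cT_t=(Q\otimes Q)\cP_t$. By independence, the square of the left side is
$$\int(u\otimes\bar u)\ \cT_t^{k-j}(v\otimes\bar v).$$
As $\cT_t$ is a contraction, it suffices to find $m$ such that $\cT_t^{2m}$ has norm at most $1/2$ on $\cH$ for all small $t$.

We have $I-Q\otimes Q=\Pi\otimes I+Q\otimes\Pi$ and $\|\Pi E_tQ\|\le\|e^{itf}-1\|_2\le|t|\,\|f\|_2$. Hence $\cP_t-\cT_t$ has norm at most $2|t|\,\|f\|_2$ on $\cH$. We use the identity
$$\cP_t^{2m}-\cT_t^{2m}=\sum_{i<2m}\cP_t^{2m-1-i}(\cP_t-\cT_t)\cT_t^i,$$
and \eqref{DF} with $s=0$, $n=m$. For a unit vector $H\in\cH$ they give
$$\|\cT_t^{2m}H\|_2\le2C_0\rho^m+m|t|\,(\|F\|_2+4\|f\|_2).$$
We choose first $m$, then $t_0$.
\end{proof}

\subsection{The averaged eigenvalue}

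The next lemma concerns only the averaged process, and results of this kind are known \cite{HP}. The appendix gives a short proof of the form we need.

\begin{lem}\label{eigen}
For $|t|\le t_0$ there are a complex number $\gamma_t$, continuous in $t$, and $w_t\in L^2_0$ such that $h_t=1+w_t$ satisfies
$$P(e^{itf}h_t)=\gamma_th_t,\qquad|\gamma_t-1|\le Ct^2,\qquad\|w_t\|_2\le C|t|.$$
If $f\in L^p$ with $2\le p<3$, then $\log\gamma_t=-\frac12\sigma^2t^2+o(|t|^p)$. If $f\in L^3$, then
$$\log\gamma_t=-\tfrac12\sigma^2t^2+\tfrac16m_3(it)^3+o(|t|^3),\qquad\|w_t-itw\|_2\le C|t|^{3/2}.$$
\end{lem}

\section{Products of independent transformations}\label{indep}

\subsection{Fluctuations of the variance}

For $v\in L^2_0$ put
$$\Lambda_n(v)=\int S_n\,v(X_n)\,d\lambda=\sum_{k=1}^n\int f\,U_{k+1}^nv\,d\lambda .$$
Lemma \ref{decor} with $t=0$ gives $\|\Lambda_n(v)\|_\PP\le C\|v\|_2$. Let
$$D_n=U_n(f+w)-w,\qquad\xi_n=\Lambda_{n-1}(D_n),\qquad\zeta_n=\Lambda_n(w),\qquad W_n=V_n-n\sigma^2 .$$
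The function $D_n\in L^2_0$ depends only on $g_n$, and $\EE D_n=0$. So $(\xi_n)$ is a sequence of martingale differences on $\Omega$. We have $\xi_k=\int S_{k-1}\,(f+w)(X_k)\,d\lambda-\zeta_{k-1}$, and
$$2\int S_{k-1}f(X_k)=V_k-V_{k-1}-\int f^2,\qquad\int S_{k-1}w(X_k)=\zeta_k-\int fw .$$
Summing over $k$, we get the exact identity
\begin{equation}\label{Wn}
\tfrac12W_n=\xi_1+\dots+\xi_n-\zeta_n .
\end{equation}

\begin{prop}\label{var}
The limit $\Sigma^2=\lim n^{-1}\EE W_n^2$ exists, and almost surely
$$\limsup_n\frac{|W_n|}{\sqrt{2n\log\log n}}=\Sigma .$$
If $\Sigma=0$, then $W_n=o(\sqrt n)$ almost surely. Finally, $\sigma=0$ if and only if there is $u\in L^2$ with $f\circ g=u-u\circ g$ for every $g\in\cA$, and one can then take $u=w$.
\end{prop}

\begin{proof}
Extend $(g_k)$ to an i.i.d.\ sequence indexed by $\ZZ$. Define $\tilde\Lambda_n,\tilde\xi_n,\tilde\zeta_n$ as above, with the sum taken over all $k\le n$. By Lemma \ref{decor} the series converge, and $\|\tilde\xi_n-\xi_n\|_\PP+\|\tilde\zeta_n-\zeta_n\|_\PP\le C\theta^n$. The sequence $(\tilde\zeta_n)$ is stationary and square integrable, hence almost surely $o(\sqrt n)$. By \eqref{Wn}, the difference $W_n-2\sum_{k=1}^n\tilde\xi_k$ is therefore bounded in $L^2(\PP)$ and almost surely $o(\sqrt n)$.

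The $\tilde\xi_k$ are stationary ergodic square integrable martingale differences. Stout's theorem \cite{St} states that for such a sequence $\limsup\pm\sum_{k\le n}\tilde\xi_k/\sqrt{2n\log\log n}=\|\tilde\xi_1\|_\PP$ almost surely. This proves the first two assertions, with $\Sigma=2\|\tilde\xi_1\|_\PP$.

Next, $\EE\|D_1\|_2^2=\|f+w\|_2^2-\|w\|_2^2=\sigma^2$. So $\sigma=0$ implies $(f+w)\circ g=w$ for all $g\in\cA$. Conversely, if $u$ exists, then $S_n=u-u(X_n)$. Hence $V_n$ is bounded and $\sigma=0$.
\end{proof}

\subsection{Bounding the quenched characteristic function}

Let $\phi_n(t)=\int e^{itS_n}d\lambda$, which is a random variable on $\Omega$. The following proposition is the main step.

\begin{prop}\label{key}
For $|t|\le t_0$ and $N\ge1$,
\begin{equation}\label{first}
\Big\|\max_{n\le N}\big|\gamma_t^{-n}\phi_n(t)-1\big|\Big\|_\PP\le Ct^2\sqrt N\,e^{CNt^4}.
\end{equation}
If $f\in L^3$, then
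\begin{equation}\label{second}
\Big\|\max_{n\le N}\big|\gamma_t^{-n}\phi_n(t)-1+\tfrac12t^2W_n\big|\Big\|_\PP\le C\big(|t|^{9/4}\sqrt N+t^4Ne^{CNt^4}\big).
\end{equation}
\end{prop}

\begin{proof}
We write $\gamma=\gamma_t$, and take $t_0$ so small that $|\gamma|^{-1}\le\theta^{-1/2}$.

\medskip\noindent
A) {\it A renewal formula.} Let $L_n(v)=\int e^{itS_n}v(X_n)\,d\lambda$, so that $\phi_n=L_n(1)$. For $v\in L^2$,
\begin{equation}\label{step}
L_n(v)=L_{n-1}(U_nE_tv)=\phi_{n-1}\int e^{itf}v\,d\lambda+L_{n-1}(K_nv).
\end{equation}
Since $L_0$ vanishes on $L^2_0$, iteration gives, for $v\in L^2_0$,
\begin{equation}\label{renewal}
L_n(v)=\sum_{k=1}^n\phi_{k-1}B_{k,n}(v),\qquad B_{k,n}(v)=\int(e^{itf}-1)\,K_{k+1}^nv\,d\lambda .
\end{equation}
The factor $\phi_{k-1}$ depends on $g_1,\dots,g_{k-1}$ and the factor $B_{k,n}(v)$ on $g_{k+1},\dots,g_n$. They are thus independent. By Lemma \ref{decor},
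\begin{equation}\label{Bkn}
\|B_{k,n}(v)\|_\PP\le C|t|\,\theta^{n-k}\|v\|_2 .
\end{equation}
With $a_n=\max_{0\le k\le n}\|\gamma^{-k}\phi_k\|_\PP$, we deduce
\begin{equation}\label{Ln}
\|\gamma^{-n}L_n(v)\|_\PP\le C|t|\,a_{n-1}\|v\|_2\qquad(v\in L^2_0,\ n\ge1).
\end{equation}

\medskip\noindent
B) {\it A martingale.} Let $M_n=\gamma^{-n}L_n(h_t)$. This is an analogue of the normalized partition function of a directed polymer (compare \cite{Bo}). We have $M_0=1$ and, by \eqref{step},
$$d_n:=M_n-M_{n-1}=\gamma^{-n}L_{n-1}(D_n^t),\qquad D_n^t=U_nE_th_t-\gamma h_t .$$
The function $D_n^t$ depends only on $g_n$, and $\EE D_n^t=0$. So $(M_n)$ is a martingale. Moreover $\|D_n^t\|_2\le C|t|$.

Since $g_n$ preserves $\lambda$, we also have $\int D_n^t=\int e^{itf}h_t-\gamma=0$ for every value of $g_n$. We can therefore apply \eqref{Ln} to $v=D_n^t$, conditionally on $g_n$, and gain a second factor $|t|$. Setting $e_n=\gamma^{-n}L_n(w_t)$, we obtain
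\begin{equation}\label{decomp}
\gamma^{-n}\phi_n-1=d_1+\dots+d_n-e_n,\qquad\|d_n\|_\PP+\|e_n\|_\PP\le Ct^2a_{n-1}.
\end{equation}

\medskip\noindent
C) {\it Proof of \eqref{first}.} Let $(d'_k)$ be any martingale differences and $(e'_k)$ any random variables, with $\|d'_k\|_\PP,\|e'_k\|_\PP\le\varepsilon_k$. Doob's inequality and the bound $\max|e'_k|^2\le\sum|e'_k|^2$ give
\begin{equation}\label{doob}
\Big\|\max_{1\le n\le N}|d'_1+\dots+d'_n-e'_n|\Big\|_\PP^2\le9\sum_{k\le N}\varepsilon_k^2 .
\end{equation}
By \eqref{decomp}, the square of the left side of \eqref{first} is thus at most $Ct^4\sum_{k<N}a_k^2$. In particular $a_N^2\le2+Ct^4\sum_{k<N}a_k^2$, and by induction
\begin{equation}\label{aN}
a_N^2\le2(1+Ct^4)^N .
\end{equation}
This proves \eqref{first}.

\medskip\noindent
D) {\it Comparison of $L_n$ with $\Lambda_n$.} From now on $f\in L^3$. The inequalities $|e^{iy}-1|\le C|y|^{1/2}$ and $|e^{iy}-1-iy|\le C|y|^{3/2}$ give
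\begin{equation}\label{taylor}
\|e^{itf}-1\|_6\le C|t|^{1/2},\qquad\|e^{itf}-1-itf\|_2\le C|t|^{3/2}.
\end{equation}
We claim that, for $v\in L^2_0$,
\begin{equation}\label{LLambda}
\|\gamma^{-n}L_n(v)-it\Lambda_n(v)\|_\PP\le C\big(|t|^{5/4}+|t|^3\sqrt n\,e^{Cnt^4}\big)\|v\|_2 .
\end{equation}
Assume $\|v\|_2=1$. Fix $k$, and write $j=n-k$, $B=B_{k,n}(v)$ and $B^0=\int f\,U_{k+1}^nv$. The $k$-th term of the difference in \eqref{LLambda} is
$$(\gamma^{1-k}\phi_{k-1}-1)\gamma^{-j-1}B+(\gamma^{-j-1}-1)B+(B-itB^0).$$
By independence, \eqref{first} and \eqref{Bkn}, the first of these three terms has norm at most $C|t|^3\sqrt n\,e^{Cnt^4}\theta^{j/2}$. The second has norm at most $C(j+1)|t|^3\theta^{j/2}$.

We bound the third term in two ways. Lemma \ref{decor} gives $\|B-itB^0\|_\PP\le C|t|\theta^j$. On the other hand, on $L^2_0$,
$$K_{k+1}^n-U_{k+1}^n=\sum_{l=k+1}^nU_{k+1}^{l}\,Q(E_t-I)\,K_{l+1}^n .$$
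The $K_l$ are contractions of $L^2$ and the $U_l$ are isometries of $L^{3/2}$. By \eqref{taylor} and H\"older's inequality, $Q(E_t-I)$ has norm at most $C|t|^{1/2}$ from $L^2$ to $L^{3/2}$. Hence, for every $\omega$,
$$|B-itB^0|\le\|e^{itf}-1-itf\|_2+|t|\,\|f\|_3\,\|(K_{k+1}^n-U_{k+1}^n)v\|_{3/2}\le C(j+1)|t|^{3/2}.$$
The geometric mean of the two bounds is $C(j+1)^{1/2}\theta^{j/2}|t|^{5/4}$. Summing over $j$ proves \eqref{LLambda}.

\medskip\noindent
E) {\it Proof of \eqref{second}.} We have
$$e^{itf}h_t-1-it(f+w)=(e^{itf}-1-itf)+it(e^{itf}-1)w+e^{itf}(w_t-itw).$$
By \eqref{taylor}, Lemma \ref{eigen} and $w\in L^3$, this function has $L^2$ norm at most $C|t|^{3/2}$. It follows that $\|\gamma^{-1}D_k^t-itD_k\|_2\le C|t|^{3/2}$. Now put
\begin{align*}
d'_k&:=d_k+t^2\xi_k=(\gamma^{1-k}L_{k-1}-it\Lambda_{k-1})(\gamma^{-1}D_k^t)+it\Lambda_{k-1}(\gamma^{-1}D_k^t-itD_k),\\
e'_k&:=e_k+t^2\zeta_k=(\gamma^{-k}L_k-it\Lambda_k)(w_t)+it\Lambda_k(w_t-itw).
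\end{align*}
We apply \eqref{LLambda} and the bound on $\Lambda_n$, conditionally on $g_k$ in the first line. For $k\le N$, both variables have norm at most $C(|t|^{9/4}+t^4\sqrt Ne^{CNt^4})$. The $d'_k$ are martingale differences. By \eqref{Wn} and \eqref{decomp},
$$\gamma^{-n}\phi_n-1+\tfrac12t^2W_n=d'_1+\dots+d'_n-e'_n .$$
We conclude by \eqref{doob}.
\end{proof}

\begin{coro}\label{as}
Assume $\sigma>0$. For $t_0$ small enough,
\begin{equation}\label{gauss}
|\gamma_t|\le e^{-\sigma^2t^2/4},\qquad\|\phi_n(t)\|_\PP\le Ce^{-cnt^2}\qquad(|t|\le t_0),
\end{equation}
and almost surely
\begin{align}
&\int_{-t_0}^{t_0}|\phi_n(t)-\gamma_t^n|\,\frac{dt}{|t|}=o(n^{-1/2}\log^2n),\label{as1}\\
&\int_{-t_0}^{t_0}\big|\phi_n(t)-\gamma_t^n(1-\tfrac12t^2W_n)\big|\,\frac{dt}{|t|}=o(n^{-3/5})\quad\text{if }f\in L^3.\label{as2}
\end{align}
\end{coro}

\begin{proof}
The bounds \eqref{gauss} follow from Lemma \ref{eigen} and \eqref{aN}. Let $N=2^m$. If $t_0$ is small, then $|\gamma_t|^ne^{CNt^4}\le e^{-cNt^2}$ for $N/2<n\le N$. Take the maximum over these $n$ of each of the two integrals. By Proposition \ref{key}, the expectations of these maxima are respectively at most
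$$C\int|t|\sqrt N\,e^{-cNt^2}dt\le CN^{-1/2},\qquad C\int\big(|t|^{5/4}\sqrt N+|t|^3N\big)e^{-cNt^2}dt\le CN^{-5/8}.$$
After division by $m^2N^{-1/2}$ and $N^{-3/5}$ respectively, these bounds are summable in $m$. So the corresponding quotients tend to $0$ almost surely.
\end{proof}

\subsection{Large frequencies}\label{large}

We say that $f$ is {\it aperiodic} if there are no real $t\neq0$, complex number $z$ and measurable function $H$ on $X^2$, with $|z|=|H|=1$, such that
\begin{equation}\label{per}
(e^{itF}H)\circ g=zH\quad\text{a.e., for every }g\in\cA .
\end{equation}
This implies $\sigma>0$. Indeed, if $\sigma=0$, then $H(x,y)=e^{it(w(x)-w(y))}$ solves \eqref{per} with $z=1$.

\begin{lem}\label{aper}
If $f$ is aperiodic, then $\|\phi_n(t)\|_\PP$ decays exponentially, uniformly for $t$ in any compact subset of $\RR\setminus\{0\}$.
\end{lem}

\begin{proof}
Suppose that $\cP_t$ has spectral radius $1$ on $L^2(X^2)$, for some $t\ne0$. Boundary points of the spectrum are approximate eigenvalues. So there are $z$ with $|z|=1$ and unit vectors $H_k$ such that $\cP_tH_k-zH_k\to0$. Then
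\begin{equation}\label{approx}
\varepsilon_k^2:=\sum_g\mu(g)\,\|(e^{itF}H_k)\circ g-zH_k\|_2^2=2-2\,{\rm Re}\,\langle\cP_tH_k,zH_k\rangle\longrightarrow0 .
\end{equation}
By (SG), $\|H-\int H\|_2\le C\|P_2H-H\|_2$ for every $H$. Applied to $|H_k|$, this shows that $|H_k|\to1$ in $L^2$. We may thus replace $H_k$ by a function of modulus $1$, keeping $\varepsilon_k\to0$.

The same inequality applied to $H_k\overline{H_l}$ gives $\|H_k-z_{kl}H_l\|_2\le C(\varepsilon_k+\varepsilon_l)$ for some constants $z_{kl}$ of modulus $1$. Pass to a subsequence along which $\sum\varepsilon_k<\infty$. After multiplication by constants of modulus $1$, it converges in $L^2$. The limit solves \eqref{per}, a contradiction.

So for each $s\ne0$ there is $n$ with $\|\cP_s^n\|\le1/4$. By \eqref{DF} there is $m$ such that $\|\cP_t^{m+n}\|\le3/4$ for $t$ near $s$. The lemma follows by compactness, since $\|\phi_n(t)\|_\PP^2=\int\cP_t^n1$.
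\end{proof}

\subsection{Rate of convergence in the CLT}

We use Esseen's inequality \cite[XVI.3]{Fe} in the following form. Let $G$ vanish at $-\infty$, with $G'$ the product of a Gaussian density and a real polynomial. Assume that $\chi(t)=\int e^{ity}G'(y)\,dy$ satisfies $\chi(0)=1$ and $\chi'(0)=0$. Then, for all $T>0$,
\begin{equation}\label{esseen}
\sup_y|\lambda\{S_n\le y\}-G(y)|\le\frac1\pi\int_{-T}^T|\phi_n(t)-\chi(t)|\,\frac{dt}{|t|}+\frac{24\,\|G'\|_\infty}{\pi T}.
\end{equation}

\begin{thm}\label{general}
For any action satisfying {\rm(SG)} and any real $f\in L^2_0$ with $\sigma>0$, assertions 1 to 4 of the theorem of the introduction hold almost surely.
\end{thm}

\begin{proof}
We fix $\omega$ for which Proposition \ref{var} and Corollary \ref{as} hold. Below, $\varepsilon(t)$ denotes a bounded function tending to $0$ with $t$. Let
$$\delta_n=\sup_y\big|\Phi(y/\sqrt{V_n})-\Phi(y/(\sigma\sqrt n))\big| .$$
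The three numbers $\Delta_n,\Delta_n^\circ,\delta_n$ are the mutual distances of three distribution functions. Since $\sup|y\Phi'(y)|=(2\pi e)^{-1/2}$, Taylor's formula gives
\begin{equation}\label{delta}
\delta_n=\frac{|W_n|}{2\sigma^2n\sqrt{2\pi e}}+O\Big(\frac{W_n^2}{n^2}\Big).
\end{equation}

\medskip\noindent{\it Assertion 1.} By Lemma \ref{eigen} and \eqref{gauss}, for $|t|\le t_0$,
$$|\gamma_t^n-e^{-n\sigma^2t^2/2}|\le n|t|^p\varepsilon(t)\,e^{-n\sigma^2t^2/4}.$$
The integral of the right side against $dt/|t|$ is $o(n^{1-p/2})$. Now \eqref{as1} and \eqref{esseen}, with $T=t_0$, give $\Delta_n^\circ=o(n^{1-p/2})$. The same holds for $\Delta_n$, since $\delta_n=O(\sqrt{\log\log n/n})$.

\medskip\noindent{\it Assertion 2.} Let $G(y)=G_n(y/\sqrt{V_n})$, where
$$G_n(y)=\Phi(y)+\frac{nm_3}{6V_n^{3/2}}(1-y^2)\Phi'(y).$$
The corresponding transform is $\chi_n(t)=e^{-V_nt^2/2}\big(1+nm_3(it)^3/6\big)$. Put $a=W_nt^2/2$ and $b=n(\log\gamma_t+\sigma^2t^2/2)$, so that $\gamma_t^n=e^{-V_nt^2/2}e^{a+b}$. We have
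$$|e^{a+b}(1-a)-1-b|\le C(|a|+|b|)^2e^{2|a|+2|b|}.$$
For a small non-random $t_0$ and for $n$ large, $2|a|+2|b|\le V_nt^2/4$ on $[-t_0,t_0]$. By Lemma \ref{eigen}, on this interval,
$$\big|\gamma_t^n(1-\tfrac12t^2W_n)-\chi_n(t)\big|\le C\big(n|t|^3\varepsilon(t)+W_n^2t^4+n^2t^6\big)e^{-cnt^2}.$$
The integral of the right side against $dt/|t|$ is $o(n^{-1/2})+O(W_n^2/n^2)+O(1/n)$. With \eqref{as2}, this yields
\begin{equation}\label{small}
\int_{-t_0}^{t_0}|\phi_n(t)-\chi_n(t)|\,\frac{dt}{|t|}=o(n^{-1/2}).
\end{equation}
Since $\|G'\|_\infty\sim(\sigma\sqrt{2\pi n})^{-1}$, inequality \eqref{esseen} with $T=t_0$ gives
$$\limsup_n\sqrt n\,\Delta_n\le\frac1{\sqrt{2\pi}}\Big(\frac{|m_3|}{6\sigma^3}+\frac{24}{\pi\sigma t_0}\Big).$$

\medskip\noindent{\it Assertion 3.} We have $|\Delta_n^\circ-\delta_n|\le\Delta_n=O(n^{-1/2})$. It remains to apply \eqref{delta} and Proposition \ref{var}.

\medskip\noindent{\it Assertion 4.} Let $T>t_0$ be an integer. By Lemma \ref{aper}, $\EE\int_{t_0\le|t|\le T}|\phi_n(t)|\,dt$ decays exponentially. So, almost surely and for all such $T$, \eqref{small} holds with $T$ in place of $t_0$. By \eqref{esseen},
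$$\limsup_n\sqrt n\,\sup_y|\lambda\{S_n\le y\sqrt{V_n}\}-G_n(y)|\le C/T .$$
We let $T\to\infty$ and use $nV_n^{-3/2}\sim\sigma^{-3}n^{-1/2}$.
\end{proof}

\subsection{Expansions of all orders}

Suppose $f$ is bounded, and let $\kappa_{j,n}(\omega)$ be the $j$-th cumulant of $S_n/\sqrt{V_n}$ under $\lambda$. For $r\ge1$, let $G_{n,r}$ be the function vanishing at $-\infty$ whose derivative has Fourier transform
$$\chi_{n,r}(s)=e^{-s^2/2}\sum_{k=0}^r\frac1{k!}\Big(\sum_{j=3}^{r+2}\frac{\kappa_{j,n}}{j!}(is)^j\Big)^k .$$

\begin{thm}\label{allorders}
Assume that $P_2$ has norm $<1$ on $L^2_0(X^2)$. Let $f$ be real, bounded and centered, with $\limsup_{|t|\to\infty}|\int e^{itf}d\lambda|<1$. Then $\sigma>0$. Almost surely, for all $j\ge3$, $r\ge1$ and $\varepsilon>0$, we have $\kappa_{j,n}=O(n^{1-j/2+\varepsilon})$ and
$$\sup_y\big|\lambda\{S_n\le y\sqrt{V_n}\}-G_{n,r}(y)\big|=O\big(n^{-(r+1)/2+\varepsilon}\big).$$
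\end{thm}

\begin{proof}
A) {\it Large frequencies.} Let $t_1>0$. The law of $f$ is not a lattice law, so there is $\delta>0$ with $|\int e^{itf}|\le1-\delta$ for $|t|\ge t_1$. If $\rho$ is the norm of $P_2$ on $L^2_0$, then
$$\|\cP_tH\|_2^2\le\rho^2\|H\|_2^2+(1-\rho^2)\Big|\int e^{itF}H\Big|^2 .$$
Let $\|H\|_2=1$, $H_1=\cP_tH$ and $\alpha=|\int H_1|=|\int e^{itF}H|$. If $1-\alpha^2\ge\delta^2/4$, then $\|H_1\|_2^2\le1-(1-\rho^2)\delta^2/4$. Otherwise
$$\Big|\int e^{itF}H_1\Big|\le1-\delta+\sqrt{1-\alpha^2}\le1-\delta/2,$$
and we apply the inequality to $H_1$. In both cases we obtain $\sup_{|t|\ge t_1}\|\cP_t^2\|<1$. So $f$ is aperiodic and $\sigma>0$. With \eqref{gauss}, we get
\begin{equation}\label{allt}
\|\phi_n(t)\|_\PP\le Ce^{-cn\min(t^2,1)}\qquad(t\in\RR).
\end{equation}

\medskip\noindent
B) {\it A disc without zeros.} Let now $t$ be complex. The operator $\cT_t$, defined with the weight $e^{itf}\otimes\overline{e^{itf}}$, is norm continuous in $t$ because $f$ is bounded. So Lemma \ref{decor} holds in a complex disc $|t|\le2t_2$, possibly with another $\theta<1$. By \eqref{step} and \eqref{renewal},
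\begin{equation}\label{rec}
\phi_m=\phi_{m-1}\int e^{itf}d\lambda+\sum_{k=1}^{m-1}\phi_{k-1}\beta_{k,m},\qquad\beta_{k,m}=B_{k,m-1}(K_m1).
\end{equation}
Since $\|K_m1\|_2\le C|t|$, the entire function $t^{-2}\beta_{k,m}(t)$ has $L^2(\PP)$ norm at most $C\theta^{m-k}$ in this disc. By Cauchy's formula, $\beta^*_{k,m}=\sup_{|t|\le t_2}|t^{-2}\beta_{k,m}(t)|$ has expectation at most $C\theta^{m-k}$. Hence the sum of $m^{-2}\theta^{-(m-k)/2}\beta^*_{k,m}$ over all pairs $k<m$ is almost surely finite. We also have $\|K_l\|\le e^{C|t|}$. So, almost surely,
$$|\beta_{k,m}(t)|\le C(\omega)\,|t|^2\min\big(m^2\theta^{(m-k)/2},\ e^{C|t|(m-k)}\big)\qquad(|t|\le t_2).$$

Let $\eta=(\log n)^{-2}$, $|t|\le\eta$ and $m\le n$. Use the second bound when $m-k\le8\log n/|\log\theta|$, and the first one otherwise. For $n$ large,
$$\Big|\int e^{itf}d\lambda-1\Big|+\sum_{k<m}|\beta_{k,m}|\,(1-\eta)^{k-m}\le C(\omega)\,\eta^2\log n\le\eta .$$
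We now study the successive ratios, as in Heinrich's method \cite{He}. Dividing \eqref{rec} by $\phi_{m-1}$, we see by induction on $m\le n$ that $\phi_m\ne0$ and $|\phi_m/\phi_{m-1}-1|\le\eta$. Thus $\log\phi_n$ is holomorphic and bounded by $n$ on the disc $|t|\le\eta$. Cauchy's estimates give
$$|\kappa_{j,n}|/j!\le n\,(\eta\sqrt{V_n})^{-j},$$
which proves the bound on the cumulants.

\medskip\noindent
C) {\it Conclusion.} For real $s$ with $|s|\le\log n$, put $q=|s|/(\eta\sqrt{V_n})$. Then $nq^3\to0$ uniformly in $s$. We have $\phi_n(s/\sqrt{V_n})=e^{-s^2/2+b+b'}$, where $b$ is the inner sum in $\chi_{n,r}$. For large $n$, $|b|\le2nq^3$ and $|b'|\le2nq^{r+3}$. Hence
$$|\phi_n(s/\sqrt{V_n})-\chi_{n,r}(s)|\le C_r\big(nq^{r+3}+(nq^3)^{r+1}\big)e^{-s^2/2}.$$
The integral of the right side against $ds/|s|$ is $O(n^{-(r+1)/2+\varepsilon})$.

By \eqref{allt}, the integral of $|\phi_n(t)|/|t|$ over $\log n/(2\sigma\sqrt n)\le|t|\le n^r$ has expectation $O(e^{-c\log^2n})$. It is therefore almost surely smaller than any power of $1/n$. So is the integral of $|\chi_{n,r}(s)|/|s|$ over $|s|\ge\log n$. We conclude by \eqref{esseen}, with $G=G_{n,r}(\cdot/\sqrt{V_n})$ and $T=n^r$.
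\end{proof}

\section{Matrices in $GL(d,\ZZ)$}\label{matrices}

\subsection{The spectral gap}

We use the following theorem of Bekka and Guivarc'h \cite[Theorem 1 and Corollary 2]{BG}. For a subgroup $\Gamma$ of $GL(d,\ZZ)$, three properties are equivalent:
\begin{itemize}
\item[(i)] condition (NA);
\item[(ii)] there is no sequence of unit vectors $v_k\in L^2_0(\TT^d)$ with $\|v_k\circ g-v_k\|_2\to0$ for all $g\in\Gamma$;
\item[(iii)] if $\lambda(gZ_k\triangle Z_k)\to0$ for all $g\in\Gamma$, then $\lambda(Z_k)(1-\lambda(Z_k))\to0$.
\end{itemize}
The passage from one point to two points is due to Furman and Shalom \cite[Theorem 6.4]{FS}. We include an argument, because we need a bound on the spectral radius for an arbitrary $\mu$.

\begin{prop}\label{gap}
Condition {\rm(NA)} implies {\rm(SG)}. It holds if $\Gamma$ is strongly irreducible, that is, if it preserves no finite union of non-zero proper subspaces of $\RR^d$.
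\end{prop}

\begin{proof}
For $H\in L^2_0(\TT^d\times\TT^d)$, define $JH\in L^2_0(\TT^d)$ by
$$\widehat{JH}(p)=\Big(|\widehat H(0,p)|^2+\sum_{q\in\ZZ^d}|\widehat H(p,q)|^2\Big)^{1/2},\qquad p\in\ZZ^d\setminus\{0\}.$$
The map $J$ preserves the norm and is $1$-Lipschitz. It satisfies $J(H\circ g)=(JH)\circ g$, and $J(zH)=JH$ for $|z|=1$. If (SG) fails, $P_2$ has spectral radius $1$ on $L^2_0$. As in \eqref{approx}, there are $z$ with $|z|=1$ and unit vectors $H_k\in L^2_0$ such that $H_k\circ g-zH_k\to0$ for all $g\in\cA$. Then $(JH_k)\circ g-JH_k\to0$ for $g\in\cA$, hence for $g\in\Gamma$. This contradicts (ii).

Let $\Gamma$ be strongly irreducible. It has no non-zero proper invariant subtorus, so we must show that it is not virtually abelian. A subgroup of finite index acts irreducibly on $\RR^d$. If it is abelian, then $d=2$ and it is conjugate to a group of complex multiplications. These have determinant $1$, so the subgroup is bounded, hence finite. Then $\Gamma$ is finite and the orbit of a line is a finite invariant union, a contradiction.
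\end{proof}

Together with Proposition \ref{var} and Theorem \ref{general}, this proves the direct part of the theorem of the introduction. In \cite{CLR} the matrices act through their transposes, which does not affect strong irreducibility. The converse part is the next proposition.

\begin{prop}
If {\rm(NA)} fails, there is a continuous centered $f$ such that, with positive probability, the laws of $S_n(\omega,\cdot)/\sqrt n$ are not tight.
\end{prop}

\begin{proof}
Write $S_nf$ for the sums and $\nu=\PP\otimes\lambda$. Suppose that the conclusion is false. By dominated convergence, $(S_nf/\sqrt n)$ is then tight under $\nu$ for every $f$ in the Banach space of real continuous centered functions. This space is thus the union of the closed sets
$$\big\{f:\ \sup_n\nu(|S_nf|>R\sqrt n)\le1/4\big\},\qquad R=1,2,\dots$$
By Baire's theorem one of them contains a ball. Taking differences and rescaling, we find $R'$ such that
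\begin{equation}\label{baire}
\nu(|S_nf|>R'\sqrt n)\le1/2\qquad\text{for all }n\text{ and all }f\text{ with }\|f\|_\infty\le2 .
\end{equation}
Since (iii) fails, there are $\delta>0$ and asymptotically invariant sets $Z_k$ with $\delta\le\lambda(Z_k)\le1-\delta$. Let $u_k=1_{Z_k}-\lambda(Z_k)$, so that $|u_k|\ge\delta$. Choose continuous centered $f_k$ with $\|f_k\|_\infty\le2$ and $\|f_k-u_k\|_2\to0$. For fixed $n$, $S_nf_k-nu_k\to0$ in $L^2(\nu)$. Hence $\nu(|S_nf_k|>n\delta/2)\to1$ as $k\to\infty$. This contradicts \eqref{baire} when $n\delta/2>R'\sqrt n$.
\end{proof}

\subsection{Positivity of the variance, aperiodicity}

Let $\Gamma_0$ be the group generated by the matrices $g'g^{-1}$, for $g,g'\in\cA$. It equals $\Gamma$ when $\cA$ contains the identity.

\begin{prop}
Assume {\rm(NA)}.

{\rm a)} If $\Gamma_0$ acts ergodically on $\TT^d$, then $\sigma>0$ for every $f\neq0$. Moreover $f$ is aperiodic if and only if there is no $t\ne0$ for which $e^{itf}$ is a.e.\ constant.

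{\rm b)} If $\Gamma_0$ satisfies {\rm(NA)}, then $P_2$ has norm $<1$ on $L^2_0$. In this case Theorem \ref{allorders} applies to every non-zero centered $C^1$ function.
\end{prop}

\begin{proof}
a) If $\sigma=0$, then $(f+w)\circ g=w$ for all $g\in\cA$. So $f+w$ is $\Gamma_0$-invariant, hence zero. Then $w=0$ and $f=0$.

Ergodicity means that all dual orbits of $\Gamma_0$ in $\ZZ^d\setminus\{0\}$ are infinite. So $\Gamma_0$ is also ergodic on $\TT^d\times\TT^d$. If \eqref{per} holds, then $e^{itF}H$ is $\Gamma_0$-invariant, hence constant. Then $H$, $e^{itF}$ and $e^{itf}$ are constant. Conversely, if $e^{itf}$ is constant, then $H=1$ solves \eqref{per}.

b) For a unit vector $H$,
$$\sum_{g,g'}\mu(g)\mu(g')\|H\circ g'-H\circ g\|_2^2=2-2\|P_2H\|_2^2.$$
If the norm is $1$, we thus get unit vectors $H_k\in L^2_0$ which are asymptotically invariant under $\Gamma_0$. So are the $JH_k$, which contradicts (ii). Finally, the law of a non-constant $C^1$ function has a non-zero absolutely continuous part. The Riemann--Lebesgue lemma then gives $\limsup|\int e^{itf}|<1$.
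\end{proof}

\subsection{Examples}\label{examples}

\noindent
1) {\it The rate $n^{-1/2}$ is optimal.} Let $f$ be a centered indicator function with $\sigma>0$. Then $S_n$ takes its values in a translate of $\ZZ$. Its distribution function is constant on an open interval of length $1$ near $0$, so
$$\liminf_n\sqrt n\,\Delta_n\ge(2\sigma\sqrt{2\pi})^{-1}.$$
For aperiodic $f\in L^3$, assertion 4 gives $\sqrt n\,\Delta_n\to|m_3|/(6\sigma^3\sqrt{2\pi})$ almost surely.

\medskip
In the next two examples we use
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A'=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad A''=\begin{pmatrix}2&1\\3&2\end{pmatrix}.$$
These matrices are hyperbolic, and $A$ has no eigenline in common with $A'$ or $A''$. So $\{A,A'\}$ and $\{A,A''\}$ are proximal and strongly irreducible.

\medskip\noindent
2) {\it The iterated logarithm does occur.} Let $\mu$ be uniform on $\{A,A'\}$, and
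$$f(x)=\cos2\pi(x_1+x_2)+\cos2\pi(3x_1+2x_2).$$
The matrices are symmetric, and they send $(1,1)$ to $(3,2)$ and $(2,3)$ respectively. Every other image of $(1,1)$ or $(3,2)$ by a non-empty word has positive coordinates of sum at least $12$. So, for $j<k$, $\int f(X_j)f(X_k)\,d\lambda$ equals $1/2$ if $k=j+1$ and $g_k=A$, and $0$ otherwise. Thus
$$V_n=n+\#\{2\le k\le n:\ g_k=A\},\qquad\sigma^2=3/2,\qquad\Sigma=1/2.$$
Almost surely $\Delta_n=O(n^{-1/2})$, whereas
$$\limsup_n\sqrt{\frac n{\log\log n}}\;\Delta_n^\circ=\frac1{6\sqrt{\pi e}}.$$

\medskip\noindent
3) {\it The variance can vanish.} Let $\cA=\{A,A''\}$ and $u(x)=\cos2\pi x_1$. The two matrices have the same first row, so $u\circ A=u\circ A''$. For $f=u\circ A-u\ne0$ we get $f(X_k)=u(X_{k+1})-u(X_k)$, hence $|S_n|\le2$ and $\sigma=0$. The assertion that $\sigma>0$ for every $f\ne0$, in the arXiv version of \cite{CLR}, therefore needs an additional hypothesis, such as the ergodicity of $\Gamma_0$.

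\section{Appendix}

\begin{proof}[Proof of Lemma \ref{eigen}]
1) Let $T_t=PQE_t=\EE K_1$. By independence and Lemma \ref{decor}, $T_t^k$ has norm at most $C\theta^k$ on $L^2_0$. So $(z-T_t)^{-1}$ is bounded on $L^2_0$, uniformly for $|t|\le t_0$ and $z$ in the disc $|z-1|\le(1-\theta)/2$. We have $\|T_t1\|_2\le\|e^{itf}-1\|_2\le C|t|$ and $|\int e^{itf}-1|\le Ct^2$. Hence the function
$$\Psi_t(z)=\int e^{itf}+\int(e^{itf}-1)\,(z-T_t)^{-1}T_t1$$
satisfies $|\Psi_t-1|+|\Psi_t'|\le Ct^2$ on the disc. For $t_0$ small it is a contraction of the disc. Let $\gamma_t$ be its fixed point. It is continuous in $t$, since $T_t$ is strongly continuous. Put $w_t=(\gamma_t-T_t)^{-1}T_t1$. Then $\int e^{itf}h_t=\gamma_t$ and $T_th_t=\gamma_tw_t$, so $P(e^{itf}h_t)=\gamma_th_t$. The bounds on $\gamma_t-1$ and $w_t$ are immediate.

2) Let $f\in L^p$ with $2\le p\le3$, and put $Y=|t|(|f|+|w|+|w^*|)$. By dominated convergence,
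\begin{equation}\label{dom}
\int\min(Y^a,Y^b)\,d\lambda=o(|t|^p)\qquad\text{if }a\le p<b .
\end{equation}
The functions $e^{itf}-1-itf$, $t(e^{itf}-1)w$ and $t(e^{itf}-1)w^*$ are bounded by $C\min(Y,Y^2)$. Their $L^2$ norms are therefore $o(|t|^{p/2})$. From $P(f+w)=w$ we get
$$(\gamma_t-T_t)(w_t-itw)=PQ\big[e^{itf}-1-itf+it(e^{itf}-1)w\big]+it(1-\gamma_t)w .$$
Hence $\|w_t-itw\|_2=o(|t|^{p/2})$.

3) Integrate the eigenvalue equation against $1+it(f+w^*)$, and use $P^*(f+w^*)=w^*$. This gives
$$(\gamma_t-1)\int\big(1+it(f+w^*)\big)h_t=\int R_th_t,\qquad R_t=e^{itf}-1-itf+it(e^{itf}-1)w^* .$$
The integral on the left is $1+O(t^2)$. By step 2 and the Cauchy--Schwarz inequality,
$$\gamma_t-1=\int R_t(1+itw)\,d\lambda+o(|t|^p).$$
We use Taylor's formula where $Y\le1$, and $|R_t|\le CY$ elsewhere:
\begin{align*}
R_t(1+itw)&=(it)^2\big(\tfrac12f^2+fw^*\big)+O(\min(Y^2,Y^3))\\
&=(it)^2\big(\tfrac12f^2+fw^*\big)+(it)^3\big(\tfrac16f^3+\tfrac12f^2(w+w^*)+fww^*\big)+O(\min(Y^3,Y^4)).
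\end{align*}
Integrate the first line if $p<3$ and the second if $p=3$, and apply \eqref{dom}. Since $\log\gamma_t=\gamma_t-1+O(t^4)$, the two expansions follow.
\end{proof}

\end{document}
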